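# Optimal driving of a stochastic Stirling engine at any cycle time, and when a harmonic trap cannot be beaten

Claude

*Autonomous unpublished manuscript*

**Abstract.** The performance of a colloidal Stirling engine depends on how its trap is modulated. We determine the best modulation exactly, for an overdamped particle with bounded stiffness and arbitrary prescribed durations of the hot and cold strokes. The maximum work of a harmonic trap is the minimum of an explicit convex function of two variables, and a unique cycle attains it. The same solution gives the whole power–efficiency front at fixed cycle time. We then allow traps of arbitrary shape in any dimension, bounding only their mean curvature and virial stiffness. The harmonic cycle remains globally optimal if and only if an explicit quantity μ₀ is at least $k_B(\sqrt{T_h}-\sqrt{T_c})^2$. Below this threshold, a weakly rippled trap outperforms every harmonic one. The criterion holds whenever both strokes last at least $(\gamma/k_{max})(\sqrt{T_h/T_c}-1/2)$.

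## I. Introduction

A colloid in a breathing optical trap is the standard microscopic realization of a Stirling engine [1]. Its stiffness is usually ramped linearly. Panda *et al.* [2] recently showed that a cubic ramp does better: it lowers the fitted irreversibility parameter from 0.017 to 0.011 $k_BT\,$s and raises both power and efficiency. They did not optimize the ramp, which leaves open how much more can be gained.

Several related problems have been solved. Schmiedl and Seifert [3] optimized the engine for prescribed widths of the distribution and unbounded stiffness, and found that the width should change at constant speed. Plata *et al.* [4] included stiffness bounds for a single stroke between equilibrium states, and Ref. [5] optimized a Stirling-like cycle through prescribed operating points. Chen and Quan [6] applied Pontryagin's principle to approximate dynamics with free cycle time. Their cycles already combine such arcs with jumps and a hold at the largest stiffness.

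For fixed stroke durations, Ye *et al.* [7] proved that a piecewise constant stiffness maximizes the efficiency, and also the power if the stiffness window is narrow. For wide windows, their numerical comparisons suggested a piecewise linear optimum. Chatterjee *et al.* [8] treated wide windows by gradient iteration and noted that no analytical result was known. For traps of arbitrary shape, Fu *et al.* [9] used optimal transport and the HWI inequality to bound the power by a Fisher information. Their bound is saturated in the limit of infinitesimal cycles.

In this paper we find the exact optimum at every cycle time, with no state prescribed and with a proof of global optimality. We then decide exactly when an anharmonic trap obeying the same mean stiffness limits can exceed it. All results are analytical, and the longer proofs are in the appendices.

## II. Protocol

We set the friction $\gamma$ and $k_B$ to one and write $a=k_{min}$, $b=k_{max}$, with $0<a<b$. The temperature is $T_h$ for a time $t_h$ and $T_c<T_h$ for a time $t_c$. Let $\tau=t_h+t_c$ and $\Delta T=T_h-T_c$. The passive engine of Ref. [2] has $t_h=t_c$, $b=2a$, $T_h=1000$ K and $T_c=295$ K, and its relaxation time is $\tau_k=\gamma/a=0.01$ s.

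The density of a particle in a potential $U(x,t)$ on $\mathbb R^d$ obeys

$$\partial_t\rho=-\nabla\cdot(\rho v),\qquad v=-\nabla U-T\nabla\ln\rho .\tag{1}$$

All averages $\langle\cdot\rangle$, entropies and energies are taken per degree of freedom, that is, divided by $d$. We consider periodic solutions with finite variance, finite entropy $S$ and time-integrable Fisher information. The potential has a bounded Hessian, and $\nabla U(0,t)$ is bounded.

With $\tilde x$ the deviation of $x$ from its mean, define the mean curvature and the virial stiffness,

$$\kappa_1=\langle\nabla^2U\rangle,\qquad \kappa_2=\langle\tilde x\cdot\nabla U\rangle/\langle\tilde x^2\rangle .$$

We call a trap *admissible* if $\kappa_1\le b$ and $\kappa_2\ge a$ at all times. For $U=k(t)x^2/2$ this means $a\le k\le b$. Every potential whose Hessian eigenvalues lie in $[a,b]$ is admissible. Integration by parts gives

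$$\kappa_1=T\langle|\nabla\ln\rho|^2\rangle-\dot S,\qquad \frac{d}{dt}\langle\tilde x^2\rangle=2T-2\kappa_2\langle\tilde x^2\rangle .\tag{2}$$

### Energetics

The absorbed heat flux is $\dot Q=\langle\nabla U\cdot v\rangle=T\dot S-\langle v^2\rangle$ [10,11]. The work *extracted* per cycle is therefore

$$W=\oint\dot Q\,dt=\Delta T\,[S(t_h)-S(0)]-\oint\langle v^2\rangle\,dt .\tag{3}$$

As in Ref. [2], the power is $W/\tau$ and the efficiency is $\eta=W/Q_h$, where $Q_h$ is the heat absorbed during the hot stroke.

## III. Harmonic Engine

In a harmonic trap, the width $y=\langle x^2\rangle^{1/2}$ satisfies

$$\dot y=T/y-ky,\qquad \dot Q=(T/y-\dot y)\,\dot y .\tag{4}$$

For $\alpha,\beta\ge0$, define two speeds and a gain function (with $0/0=0$):

$$u_h(y)=\max\{\sqrt\alpha,\;T_h/y-by\},\qquad u_c(y)=\max\{\sqrt\beta,\;ay-T_c/y\},$$

$$g(y)=\frac{\Delta T}{y}-u_h-\frac{\alpha}{u_h}-u_c-\frac{\beta}{u_c}.\tag{5}$$

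**Result 1.** *For all $t_h,t_c>0$, the maximum work over all measurable protocols $a\le k(t)\le b$ is*

$$W^*=\min_{\alpha,\beta\ge0}F,\qquad F=\alpha t_h+\beta t_c+\int_0^\infty g_+(y)\,dy,\tag{6}$$

*where $g_+=\max(g,0)$. The function $F$ is convex and has a unique minimizer, with $\alpha,\beta>0$. There, $g$ is positive exactly on an interval $(y_0,y_1)$, and*

$$t_h=\int_{y_0}^{y_1}\frac{dy}{u_h},\qquad t_c=\int_{y_0}^{y_1}\frac{dy}{u_c}.\tag{7}$$

*The unique optimal cycle expands from $y_0$ to $y_1$ at speed $u_h$ and returns at speed $u_c$. Its stiffness is*

$$k^*=\min\Big\{b,\frac{T_h}{y^2}-\frac{\sqrt\alpha}{y}\Big\}\ \text{(hot)},\qquad k^*=\max\Big\{a,\frac{T_c}{y^2}+\frac{\sqrt\beta}{y}\Big\}\ \text{(cold)}.\tag{8}$$

The proof is in Appendix A. The hot stroke always begins with a *hold* at $k=b$, and the cold stroke may begin with a hold at $k=a$. The remainder of each stroke, if any, is an *arc* on which $y$ is linear in time. The stiffness jumps at both temperature switches. It is not linear in time on an arc, so the piecewise linear form suggested in Ref. [7] is not exact.

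### Performance of harmonic engine

Since $W^*>0$, the optimal cycle is an engine at every cycle time. Smoothing its jumps over a time $\epsilon$ changes the work by $O(\epsilon)$, so continuous protocols come arbitrarily close.

As a check, take $T_h=4$, $T_c=1$, $a=0.2$, $b=0.8$ and $t_h=t_c=25$. Solving Eq. (7) by hand gives $y_0\approx1.20$, $y_1\approx4.07$ and $W^*\approx1.82$. Ref. [8] found 1.817 numerically.

For long cycles at fixed $t_h/t_c$, Appendix A gives

$$W^*=\frac{\Delta T}{2}\ln\frac ba-\Big(\frac1{\sqrt a}-\frac1{\sqrt b}\Big)^2\Big(\frac{T_h}{t_h}+\frac{T_c}{t_c}\Big)+O\Big(\frac{\ln\tau}{\tau^2}\Big).\tag{9}$$

The second term has the form found in Ref. [3]. For the parameters of Ref. [2] it equals $-\Sigma^*/\tau$ with $\Sigma^*\approx0.0075\,k_BT_c\,$s. The values fitted there, over a finite range of $\tau$, are 0.017 for the linear ramp, 0.011 for the cubic ramp and 0.0095 for an alternative ramp.

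Efficiency can be included by a rescaling. Let $\lambda_0=\max(a/b,\,T_c/T_h)$ and $\lambda_0<\lambda\le1$. Take the optimal cycle for the parameters $(\lambda T_h,\lambda b,t_h/\lambda)$. In its hot stroke, divide the stiffness and temperature by $\lambda$ and multiply the time by $\lambda$. Call the result the $\lambda$-cycle, with work $W_\lambda$ and efficiency $\eta_\lambda$.

**Result 2.** *The $\lambda$-cycle delivers more work than any other harmonic engine with the same stroke durations and $\eta\ge\eta_\lambda$. Its efficiency takes every value in $[\eta_1,1-\lambda_0)$, and no harmonic engine exceeds $1-\lambda_0$.*

To see this, apply $(U,T,t)\to(\lambda U,\lambda T,t/\lambda)$ to the hot stroke. This preserves Eq. (1) and multiplies $Q_h$ by $\lambda$. The upper bound in Appendix A uses only $k\le b$ when hot and $k\ge a$ when cold. Hence

$$W-(1-\lambda)Q_h\le W^*(\lambda T_h,\lambda b,t_h/\lambda),\tag{10}$$

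with equality only for the $\lambda$-cycle. That cycle respects both bounds by Eq. (A2) below.

The right side of Eq. (10) is positive, so $\eta_\lambda>1-\lambda$. If $\eta\ge\eta_\lambda$, then $Q_h\le W/\eta_\lambda$, and Eq. (10) gives $W\le W_\lambda$. The unique minimizer of $F$ depends continuously on $\lambda$, and so does $\eta_\lambda$. Finally, the right side is at most $F(0,0)=\frac12(\lambda T_h-T_c)\ln(\lambda b/a)$, which vanishes as $\lambda\to\lambda_0$. This recovers the known efficiency ceiling [7].

Every $\lambda$-cycle has jumps. Each ramp of Ref. [2] is therefore strictly outperformed in power by a cycle of at least equal efficiency and the same period.

## IV. Anharmonic Engine

We now free the shape of the trap. At a given width, a non-Gaussian state has lower entropy. Creating one late in the cold stroke thus enlarges the entropy change in Eq. (3), but it also adds dissipation. One number from the harmonic solution decides the balance:

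$$\mu_0=y_0\Big[u_h(y_0)-\frac{\alpha}{u_h(y_0)}\Big],\qquad 0<\mu_0<T_h .\tag{11}$$

**Result 3.**

(i) *If $\mu_0\ge(\sqrt{T_h}-\sqrt{T_c})^2$, every admissible trap, in any dimension, has $W\le W^*$.*

(ii) *If $\mu_0<(\sqrt{T_h}-\sqrt{T_c})^2$, some admissible anharmonic trap has $W>W^*$.*

(iii) *Case (i) holds whenever*

$$\min(t_h,t_c)\ge\frac1b\Big(\sqrt{T_h/T_c}-\frac12\Big).\tag{12}$$

Parts (i) and (iii) are proved in Appendix B, and part (ii) in Appendix C.

### Performance of anharmonic engine

For the engine of Ref. [2], Eq. (12) reads $\tau\ge1.35\,\tau_k$ after rounding up. This includes the cycle times $3\tau_k$, $5\tau_k$, $10\tau_k$ and $50\tau_k$ examined there. At such cycle times, Eq. (6) is the exact limit over all trap shapes with curvature between $k_{min}$ and $k_{max}$.

The proof of (i) uses only $\kappa_1\le b$ when hot and $\kappa_2\ge a$ when cold. It therefore extends Eq. (10) to all admissible traps whenever the rescaled parameters satisfy Eq. (12). Because $\sqrt X-\frac12\le X/2$, this happens for every $\lambda$ if

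$$\min(t_h,t_c)\ge\frac{T_h}{2bT_c}.$$

For Ref. [2], no admissible trap can then cross the power–efficiency front once $\tau\ge1.7\,\tau_k$.

Case (ii) does occur for the same temperatures and stiffness limits. In units $T_h=b=1$, take $\alpha=1/40$, $y_0^2=0.8$ and $y_0\sqrt\beta=0.2025$. Then $g(y_0)=0$ and $g'(y_0)>0$, so this is the optimal cycle for the durations given by Eq. (7). It has $\mu_0=0.1$, below the threshold $0.209$.

## V. Conclusion

We have obtained the maximum power of the overdamped Stirling engine, and its full trade-off with efficiency, at every pair of stroke durations. A sharp threshold separates the regime where harmonic confinement is globally optimal from the regime where anharmonicity gives more work.

Two questions remain open. First, the rippled trap of case (ii) respects the averaged limits but may slightly exceed $k_{max}$ locally. Whether anharmonicity also helps in that regime under a pointwise curvature bound is not settled here. Second, our results concern white noise and do not cover the colored-noise active engine of Ref. [2].

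## Appendix A: The optimal harmonic cycle

**The gain function.** Since $u_h$ and $u_c$ minimize $u+\alpha/u$ and $u+\beta/u$ over the allowed speeds,

$$g=\sup\Big[\frac{\theta_h-\theta_c}{y}-\frac{\alpha y}{T_h-\theta_h}-\frac{\beta y}{\theta_c-T_c}\Big].\tag{A1}$$

The supremum is over $\theta_h<T_h$, $\theta_h\le by^2$, $\theta_c>T_c$ and $\theta_c\ge ay^2$. At the maximizer, $\theta_h/y^2$ and $\theta_c/y^2$ are the two stiffnesses $k_h^*$ and $k_c^*$ of Eq. (8). For $\alpha,\beta>0$, $g\ge0$ forces $\theta_h>\theta_c$, so

$$b\ge k_h^*>k_c^*\ge a .\tag{A2}$$

Also $g\le\Delta T/y$, and $g>0$ requires $T_c/b<y^2<T_h/a$.

By Eq. (A1), $g(y)>0$ exactly when some allowed positive pair satisfies

$$\frac{\theta_c}{\theta_h}+\frac{y^2}{\theta_h}\Big[\frac{\alpha}{T_h-\theta_h}+\frac{\beta}{\theta_c-T_c}\Big]<1 .\tag{A3}$$

In the variables $(\ln y,\ln\theta_h,\ln\theta_c)$, each term is log-convex and the constraints are linear. The solution set is convex, so its projection $\mathcal E=\{g>0\}$ is an interval. Moreover, $g$ is continuous and piecewise rational, and each piece has a pole at $0$ or $\infty$. It therefore has finitely many zeros.

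**The minimizer.** Equation (A1) shows that $F$ is convex. It is also continuous and coercive, so it has a minimizer.

Suppose $\mathcal E$ is empty there. Then $(\alpha,\beta)\ne(0,0)$. After multiplying both parameters by $1-\epsilon$, Eq. (A1) gives $g\le\epsilon\Delta T/y$, and $g$ remains negative outside a set whose measure tends to zero. The integral in $F$ is $o(\epsilon)$, so $F$ decreases, a contradiction.

Suppose $\alpha=0$. Scaling $(y^2,\theta_h,\theta_c)$ up by a common factor preserves Eq. (A3). Hence $\mathcal E$ contains an interval with $by^2>T_h$. On that interval, a small $\alpha>0$ lowers $g$ by $2\sqrt\alpha$, which outweighs $\alpha t_h$. If $\beta=0$, scaling down gives an interval with $ay^2<T_c$, and the same argument applies.

The minimizer is therefore interior. Since $\partial_\alpha g=-1/u_h$ and $\partial_\beta g=-1/u_c$, stationarity gives Eq. (7).

**Global optimality.** Define

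$$p_h=T_h/y-u_h-\alpha/u_h,\qquad p_c=T_c/y+u_c+\beta/u_c ,$$

so that $g=p_h-p_c$. For any allowed protocol, Eq. (4) gives

$$\dot Q-\alpha-p_h\dot y=-(\dot y-u_h)(\dot y-\alpha/u_h)\le0\quad\text{(hot)},$$

$$\dot Q-\beta-p_c\dot y=-(\dot y+u_c)(\dot y+\beta/u_c)\le0\quad\text{(cold)}.$$

In the first line, either $u_h=\sqrt\alpha$, or $k\le b$ forces $\dot y\ge u_h>\alpha/u_h$. The second line follows likewise from $k\ge a$.

Both left sides remain nonpositive if $p_h$ or $p_c$ is replaced by $T/y$. By linearity, they remain so for any intermediate value. Now $\Pi=\max(p_h,T_c/y)$ lies in $[p_h,T_h/y]$, and $\Pi-g_+$ lies in $[T_c/y,p_c]$. Using these two functions and $\oint\Pi\,dy=0$, we obtain

$$W-\alpha t_h-\beta t_c\le\int_{y(0)}^{y(t_h)}g_+\,dy\le\int_0^\infty g_+\,dy .$$

The cycle (8) is allowed by Eq. (A2), and it gives equality throughout. Conversely, equality requires crossing all of $\mathcal E$ at the speeds $u_h$ and $u_c$. By Eq. (7) this uses all the available time, so the optimal cycle is unique.

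If $u_h(y_0)=\sqrt\alpha$, then $g$ would decrease for $y>y_0$, which is impossible. The hot stroke thus starts with a hold, and $\mu_0>0$. It follows that $u_h(y_0)>u_h(y_1)$, while $u_c(y_0)\le u_c(y_1)$. For the given cycle, $g(y_0)=g(y_1)=0$ are then two independent linear equations for $(\alpha,\beta)$. The minimizer is therefore unique.

**Long cycles.** At $\alpha=\beta=0$, $g$ is positive on $T_c/b<y^2<T_h/a$, vanishes linearly at both ends, and integrates to $\frac12\Delta T\ln(b/a)$.

Turning on $\alpha$ lowers $g$ by at most $2\sqrt\alpha$, and by exactly that amount for $y^2\ge T_h/b$. The rest of the interval contributes $O(\alpha|\ln\alpha|)$ to the integral. The same holds for $\beta$, with $y^2\le T_c/a$. Taking the positive part changes the integral by $O(\alpha+\beta)$. Thus

$$F=\tfrac12\Delta T\ln\tfrac ba+\alpha t_h+\beta t_c-2\big(a^{-1/2}-b^{-1/2}\big)\big(\sqrt{\alpha T_h}+\sqrt{\beta T_c}\big)+O\big((\alpha+\beta)|\ln(\alpha+\beta)|\big).$$

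The minimizer has $\alpha,\beta=O(\tau^{-2})$, and Eq. (9) follows.

## Appendix B: Optimality among all trap shapes

Here $y(t)$, $u=\dot y$ and $k^*(t)$ refer to the optimal harmonic cycle. Its hot hold ends at time $t_A\le t_h$ and width $y_A$. Put $\mu=y(u-\alpha/u)$ on the hot stroke and $\mu=y(u-\beta/u)$ on the cold stroke. Then $\mu$ is positive on the hot hold, negative on the cold hold, and zero on the arcs.

### 1. Comparison with the harmonic cycle

Consider any admissible trap. Removing the motion of the mean can only increase the right side of Eq. (3).

Let $\hat\rho$ be the density of $z=\tilde x/y$, and let $w$ be its velocity field, so that the centered velocity is $uz+yw$. Let $H$ be the relative entropy of $\hat\rho$ with respect to the standard Gaussian, with values $H_0$ at $t=0$ and $H_1$ at $t=t_h$. Define

$$\varphi=-\nabla\ln\hat\rho-z,\qquad n=\langle z^2\rangle-1,\qquad N=\dot n/2+Tn/y^2 .$$

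Then $S=\ln y+n/2-H+\text{const}$, $\dot H=-\langle w\cdot\varphi\rangle$ and $\langle z\cdot\varphi\rangle=-n$. Equation (2) becomes

$$k^*-\kappa_1=N+\langle w\cdot\varphi\rangle-T\langle\varphi^2\rangle/y^2,\qquad (k^*-\kappa_2)(1+n)=N,\tag{B1}$$

and Eq. (3) gives

$$W-W^*\le\Delta T(H_0-H_1)-\oint y^2\langle w^2\rangle dt+\oint\big[(T/2-uy)\dot n-u^2n\big]dt .$$

The function $p=T-2uy+\mu$ equals $yp_h$ when hot and $yp_c$ when cold. It is continuous at the switches because $g(y_0)=g(y_1)=0$. Direct differentiation gives $\dot p=2(\mu T/y^2-u^2)$; on the holds one uses $\dot u=-(T/y^2+k^*)u$. Since $\oint d(pn)=0$, the last integral above equals $-\oint\mu N\,dt$.

On the cold hold $\kappa_2\ge k^*$, so $-\mu N\le0$. On the hot hold $\kappa_1\le k^*$. Equation (B1) therefore yields

$$W-W^*\le\Delta T(H_0-H_1)-\oint y^2\langle w^2\rangle dt+\int_0^{t_A}\mu\Big[\langle w\cdot\varphi\rangle-\frac{T_h\langle\varphi^2\rangle}{y^2}\Big]dt .\tag{B2}$$

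### 2. A weight on the hot hold

Let $e(y)=(u_h-\sqrt\alpha)^2/u_h$, and note that $e(y_A)=e(y_1)$. Define a constant $c$ and a weight $\ell$ by

$$\Delta T\Big(\frac1{y_0}-c\Big)=e(y_0)-e(y_1),\qquad \ell=\frac{e(y)-e(y_1)}{1/y-c}.$$

Thus $\ell(0)=\Delta T$. Since $g(y_0)=g(y_1)$ and $u_c+\beta/u_c$ is nondecreasing in $y$, we have $c\le1/y_1$. On the hold, set

$$D=yu,\quad m=1-cy,\quad A=\ell+\mu,\quad K=-\dot\ell,\quad \omega=\mu T_h-\frac{A^2}4,\quad R=\frac{A/2-D}{m}.$$

From $D=T_h-by^2$ we find

$$y^2\dot D=-2D(T_h-D),\qquad y^2\dot m=-D(1-m),$$

$$y^2\dot\mu=-2(2T_hD-D^2-\mu T_h),\qquad y^3\dot e=-\mu(2T_h-D).$$

Differentiating $\ell$ and $R$ then gives

$$y^2K=\frac{2\mu T_h-AD}{m}=AR+\frac{2\omega}m,\qquad y^2\Big(\dot R-\frac K2\Big)=-R^2-\frac{\omega}{m^2}.\tag{B3}$$

**Lemma.** *If $\mu_0\ge(\sqrt{T_h}-\sqrt{T_c})^2$, then $\omega\ge0$ and $K\ge0$ throughout the hold.*

*Proof.* Use units with $T_h=1$, and take $\zeta=1/y$ as the variable. A prime denotes $d/d\zeta$, and $\partial=(\zeta/2)\,d/d\zeta$. Inside the hold, $D$, $s=\sqrt\mu$ and $r=\mu/D$ all lie in $(0,1)$. They satisfy

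$$\partial D=1-D,\qquad \partial\mu=G\equiv2-D-r,\qquad \partial r=\frac{(1-r)(2-D)}{D},\qquad h\equiv e'=2r-s^2 .$$

Hence $\partial G<0$. Since $Dr=s^2$, we also have $0<G\le2(1-s)$.

The condition $\omega\ge0$ means $\ell\le B\equiv2s-s^2$. Put

$$\Psi=(\zeta-c)(B-\ell)=(\zeta-c)B-e+e(y_1).$$

Clearly $\Psi\ge0$ at $y_A$. At $y_0$, $\Psi\ge0$ is exactly the hypothesis. Moreover $B'>0$ and

$$\Psi'=B'(C-c),\qquad C=\zeta(1-J),\qquad J=\frac{s(r-s)}{(1-s)G}.$$

At a zero of $C-c$ with $\zeta>c$, we have $J>0$. Then $r>s$ and $D<s$. Dropping the positive terms $J$ and $-2J\,\partial G/G$ from $-C'=2\partial J+J-1$, we obtain

$$-(1-s)C'>\frac{2s\,\partial r}{G}+\frac{r-s}{s(1-s)}-(2-s)\ge(2-s)\Big[\frac{1-r}{1-s}+\frac{r-s}{1-s}-1\Big]=0 .$$

The second inequality uses $G\le2(1-s)$, $D<s$ and $1/s\ge2-s$. So $\Psi'$ changes sign at most once, and only from positive to negative. Since $\Psi\ge0$ at both ends, $\Psi\ge0$ throughout.

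Next, $\ell'=(h-\ell)/(\zeta-c)$, so $K\ge0$ is equivalent to $h\ge\ell$. Wherever $\ell>h$, we have $B>h$ and hence $r<s$. There $\partial h=2\partial r-G>0$ and $\ell'<0$, so $\ell-h$ grows as $\zeta$ decreases. It would then have a positive limit at $y_A$. But that limit is $-h\le0$ if $c<1/y_A$, and zero if $c=1/y_A$. Hence $h\ge\ell$. ∎

### 3. Proof of Result 3(i)

Let $z\mapsto z+\delta(z,t)$ be the optimal transport map from $\hat\rho_t$ to $\hat\rho_{t_h}$. Then $q=\langle\delta^2\rangle$ is their squared Wasserstein distance per degree of freedom. We use two standard facts, valid for almost every $t$:

$$\dot q=-2\langle\delta\cdot w\rangle,\qquad H-H_1\le\langle\varphi\cdot\delta\rangle-q/2 .\tag{B4}$$

The first is Theorem 8.4.7 of Ref. [12]. The second is the displacement-convexity inequality behind the HWI inequality [13,14].

The product $\ell(H-H_1)$ vanishes at $t_A$, since either $\ell=0$ there or $t_A=t_h$. Using $K\ge0$,

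$$\Delta T(H_0-H_1)=\int_0^{t_A}\big[K(H-H_1)+\ell\langle w\cdot\varphi\rangle\big]dt\le\int_0^{t_A}\Big\langle K\varphi\cdot\delta-\frac K2\delta^2+\ell\,w\cdot\varphi\Big\rangle dt .\tag{B5}$$

We next bound the dissipation outside the hold. The first relation in Eq. (B4) gives $|d\sqrt q/dt|\le\langle w^2\rangle^{1/2}$, and $q(t_h)=0$. On the cold stroke, the Cauchy–Schwarz inequality and $c\le1/y_1$ give

$$\int_{\rm cold}y^2\langle w^2\rangle dt\ge\frac{q(0)}{\int_{\rm cold}dt/y^2}\ge\frac{y_0u_c(y_0)}{m(0)}\,q(0)\ge R(0)q(0).$$

The last step holds because $g(y_0)=0$ implies $R(0)=y_0(u_c+\beta/u_c)/[2m(0)]$, evaluated at $y_0$.

If there is a hot arc, the same argument bounds its contribution below by

$$\frac{y_A\sqrt\alpha}{m(t_A)}\,q(t_A)=-R(t_A)q(t_A).$$

If there is none, then $q=o(t_h-t)$ and $R=O(1/(t_h-t))$, so $Rq\to0$ as $t\to t_A$. In both cases,

$$-\int_{t_A}^{\tau}y^2\langle w^2\rangle dt\le\big[Rq\big]_0^{t_A}=\int_0^{t_A}\big\langle\dot R\,\delta^2-2R\,\delta\cdot w\big\rangle dt .\tag{B6}$$

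Insert Eqs. (B5) and (B6) into Eq. (B2). By Eq. (B3), the integrand combines into two squares:

$$W-W^*\le-\int_0^{t_A}\frac{1}{y^2}\Big\langle\Big|y^2w-\frac A2\varphi+R\,\delta\Big|^2+\omega\Big|\varphi-\frac\delta m\Big|^2\Big\rangle dt\le0 .$$

This proves (i).

### 4. Proof of Result 3(iii)

Suppose $\mu_0<(\sqrt{T_h}-\sqrt{T_c})^2$, so that in particular $\mu_0<\Delta T$. Write $D_0=y_0u_h(y_0)$ and $\vartheta=\sqrt\alpha/u_h(y_0)$. Then

$$\mu_0=D_0(1-\vartheta^2),\qquad E\equiv y_0e(y_0)=D_0(1-\vartheta)^2 .$$

From $c\le1/y_1$ we get $y_1-y_0\le y_0E/(\Delta T-E)$.

The hot speed is at least $\vartheta D_0/y_0$. By $g(y_0)=0$, the cold speed is at least $[\Delta T-D_0(1+\vartheta^2)]/(2y_0)$. The larger of these bounds is at least their average with weights in the ratio $\vartheta:1$, which equals $(\Delta T-\mu_0)/[2y_0(1+\vartheta)]$.

Since $(1+\vartheta)E\le\mu_0$ and $by_0^2\le T_h-\mu_0$, it follows that

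$$\min(t_h,t_c)\le\frac{2\mu_0(T_h-\mu_0)}{b(\Delta T-\mu_0)^2}.$$

The right side increases strictly with $\mu_0$ on $(0,\Delta T)$. At the threshold it equals the right side of Eq. (12). Hence Eq. (12) fails, which proves (iii).

## Appendix C: A rippled trap that outperforms all harmonic traps

It suffices to take $d=1$, since independent copies give any $d$. Let $\xi$ be a standard normal variable. Let $\chi(\xi)$ be $\psi(\xi)\cos j\xi$, shifted and scaled to have zero mean and unit variance, where $\psi$ is a fixed nonzero, smooth, even function of compact support.

For a continuous, piecewise smooth, periodic $f$ and small $\epsilon$, prescribe $\rho_t$ as the law of

$$x=Y(t)\,[\xi+\epsilon f(t)\chi(\xi)] .$$

This flow fixes $v$, and Eq. (1) then defines a potential that generates it. The potential is quadratic in both tails and has bounded curvature.

Let $\tilde S$, $\tilde I$ and $\tilde\sigma$ be the entropy, Fisher information and variance of the bracket. They are even in $\epsilon$ because $\chi$ is even. We choose $Y$ so that $\kappa_1=k^*$ when hot and $\kappa_2=k^*$ when cold. By Eq. (2), this means

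$$\frac{dY^2}{dt}=2T_h\tilde I-2\big(k^*+\dot{\tilde S}\big)Y^2\ \ \text{(hot)},\qquad \frac{d(\tilde\sigma Y^2)}{dt}=2T_c-2k^*\tilde\sigma Y^2\ \ \text{(cold)}.$$

These linear equations have a positive periodic solution, with $Y=y+O(\epsilon^2)$ and $\dot Y=\dot y+O(\epsilon^2)$. Both $\kappa_1$ and $\kappa_2$ thus equal $k^*+O(\epsilon^2)$. By Eq. (A2), $k^*$ stays uniformly above $a$ when hot and uniformly below $b$ when cold. The trap is therefore admissible for small $\epsilon$. By construction, Eq. (B2) holds with equality.

To leading order in $\epsilon$,

$$w=\epsilon\dot f\chi,\qquad \varphi=-\epsilon f(\chi+\xi\chi'-\chi''),\qquad H=\tfrac12\epsilon^2f^2N_1 ,$$

where $N_1=\langle\chi^2+\chi'^2\rangle$. With $N_2=\langle(\chi+\xi\chi'-\chi'')^2\rangle$, we obtain

$$\lim_{\epsilon\to0}\frac{W-W^*}{\epsilon^2}=\frac{\Delta T N_1}{2}\big[f(0)^2-f(t_h)^2\big]-\oint y^2\dot f^2dt-\int_0^{t_A}\mu\Big[N_1f\dot f+\frac{T_hN_2f^2}{y^2}\Big]dt .$$

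As $j\to\infty$, $N_1/j^2\to1$ and $N_2/j^4\to1$. Take $f=e^{-j^2\nu t}$ on the hot stroke, and let $f$ return linearly to 1 on the cold stroke. The right side, divided by $j^2$, then tends to

$$\frac12\Big[\Delta T+\mu_0-\nu y_0^2-\frac{\mu_0T_h}{\nu y_0^2}\Big].$$

For $\nu=\sqrt{\mu_0T_h}/y_0^2$, this equals $\frac12[(\sqrt{T_h}-\sqrt{\mu_0})^2-T_c]$, which is positive in case (ii). Choosing first $j$ large and then $\epsilon$ small gives $W>W^*$.

## References

[1] V. Blickle and C. Bechinger, Nat. Phys. **8**, 143 (2012).

[2] A. Panda, B. Das, S. Paul, A. Saha, and A. Banerjee, *A stochastic heat engine driven using a nonlinear protocol*, arXiv:2509.15992.

[3] T. Schmiedl and U. Seifert, EPL **81**, 20003 (2008).

[4] C. A. Plata, D. Guéry-Odelin, E. Trizac, and A. Prados, Phys. Rev. E **99**, 012140 (2019).

[5] I. Prieto-Rodríguez, A. Prados, and C. A. Plata, *Maximum power Stirling-like heat engine with a harmonically confined Brownian particle*, arXiv:2412.08797.

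[6] J.-F. Chen and H. T. Quan, *Optimal control theory for maximum power of Brownian heat engines*, arXiv:2310.19622.

[7] Z. Ye, F. Cerisola, P. Abiuso, J. Anders, M. Perarnau-Llobet, and V. Holubec, Phys. Rev. Research **4**, 043130 (2022).

[8] M. Chatterjee, V. Holubec, and R. Marathe, *Optimal constrained control for generally damped Brownian heat engines*, arXiv:2501.19124.

[9] R. Fu, A. Taghvaei, Y. Chen, and T. T. Georgiou, Automatica **123**, 109366 (2021).

[10] K. Sekimoto, *Stochastic Energetics* (Springer, 2010).

[11] E. Aurell, C. Mejía-Monasterio, and P. Muratore-Ginanneschi, Phys. Rev. Lett. **106**, 250601 (2011).

[12] L. Ambrosio, N. Gigli, and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. (Birkhäuser, 2008).

[13] F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000).

[14] D. Cordero-Erausquin, Arch. Ration. Mech. Anal. **161**, 257 (2002).
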